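\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,bm}
\usepackage[linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\divergence}{div}
\newcommand{\ext}{\mathrm{d}}
\newcommand{\LR}{\mathrm{L}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Volume anomalies with boundary from the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Waldron expanded the regulated volume of a region that meets the
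singular locus of a measure. For conformally singular metrics they showed that
the anomaly in this expansion is the integral of a $Q$-curvature plus that of a
local boundary transgression. We give an elementary and self-contained proof.
The singular volume form is written as an explicit divergence plus a simple pole
whose residue is proportional to $Q$, and the divergence theorem is applied once.
No distributional calculus or analytic continuation is needed. The argument also
gives a closed formula for the transgression, valid in every dimension, for every
defining density and for every transverse boundary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The volume of a conformally compact manifold is infinite, but the way in which it
diverges carries geometric information. When the metric is Poincar\'e--Einstein,
the volume cut off at a level $\eps$ of a defining function has an expansion whose
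$\log\eps$ coefficient, the \emph{anomaly}, is a conformal invariant of the
boundary~\cite{HS,G00}. Graham and Zworski identified it with a multiple of the
integral of Branson's $Q$-curvature~\cite{GZ}, and Fefferman and Graham found a
short proof of this through Green's identity~\cite{FG}. For singular Yamabe
metrics the anomaly generalizes the Willmore energy~\cite{G17,GW1}.

In~\cite{GW2}, Gover and Waldron treated an arbitrary metric $g/\sigma^2$ on a
$d$-manifold, together with a region $D$ that meets the zero locus of $\sigma$ in
a hypersurface $\Sigma$ with boundary. They established a volume expansion and
proved that its anomaly is
\begin{equation}\label{QT}
\cA=\frac1{(d-1)!\,(d-2)!}\Big[\int_\Sigma Q+\int_{\partial\Sigma}T\Big]\,,
\end{equation}
where $Q$ is given by iterating a Laplace--Robin operator and $T$ is local. Their
proof uses the calculus of distribution-valued densities from~\cite{GW1}. One
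derivative is removed from $\delta^{(d-1)}(\sigma)$ by introducing a log density,
and the others are traded for Laplace--Robin operators. These operators are then
integrated by parts one at a time. The resulting terms on $\partial D$ are again
distributions, and they are reduced by running the calculus a second time inside
$\partial D$. The transgression $T$ is the output of this algorithm.

Two later treatments are closest to our subject. Arias, Gover and
Waldron~\cite{AGW} extended the distributional calculus to several defining
densities. They obtained a universal formula for a transgression when $\sigma$
solves the singular Yamabe problem and $\partial D$ is asymptotically minimal.
For closed $\Sigma$, Juhl and {\O}rsted~\cite{JO} reproved the anomaly formula by
meromorphic continuation of $\sigma^\lambda$ and a Bernstein--Sato argument. See
also~\cite{CMY} for the scattering theory of the singular Yamabe case.

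\medskip

Here we deduce~\eqref{QT} from one identity between functions on $\{\sigma>0\}$:
\begin{equation}\label{key}
\frac1{\sigma^d}\;=\;\divergence\Big(\frac{Y}{\sigma^{d-1}}\Big)
\;-\;\frac{1}{(d-1)!\,(d-2)!}\,\frac{q_{d-1}}{\sigma}\,.
\end{equation}
The vector field $Y$ and the function $q_{d-1}$ are explicit and smooth up to
$\Sigma$, and $Q=q_{d-1}/|\nabla\sigma|$ along $\Sigma$. The identity is a
telescoping sum, checked with the product rule. When it is integrated over
$D\cap\{\sigma>\eps\}$, the simple pole gives $\int_\Sigma Q$, the flux through
$\partial D$ gives $\int_{\partial\Sigma}T$, and the flux through $\{\sigma=\eps\}$
contains no logarithm. That is the whole proof. The boundary $\partial D$ enters
only in the last step, which is why $T$ comes out in closed form.

Several ingredients are borrowed. Lowering the order of a pole modulo exact forms
is the classical way to compute a residue~\cite{Leray}. The use of Green's
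identity to extract the anomaly is due to Fefferman and Graham~\cite{FG}, and
$Y/\sigma^{d-1}$ takes the place of the gradient of their potential. Of the two
product rule computations behind~\eqref{key}, the first is a pointwise version of
the one underlying~\cite[Lemma~3.7]{GW1}, and the second is the conjugation
formula of~\cite{JO}; both are carried out below. Our contribution is to assemble
them into~\eqref{key}, with no equation imposed on $\sigma$ or on $\partial D$,
and to read off both $Q$ and $T$ from it.

To make the account independent of~\cite{GW1,GW2}, we also prove the general
volume expansion and the formula for the regulator dependence of the renormalized
volume. The expansion itself is Taylor's theorem, as it is in~\cite{G00,GW2}. The
statements about regulators follow from the coordinate invariance of the residue
in one variable; for closed $\Sigma$, Felder and Kazhdan~\cite{FK} prove such
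statements using zeta functions. Thus we prove Theorems~2.2, 2.3 and~2.4
of~\cite{GW2}, and as a check we recover Theorem~2.8 of that paper. Its other
applications are not revisited.

\section{Results}

All structures are smooth. Let $M$ be a $d$-manifold with a positive measure
$\mu$, and let $\sigma$ be a defining function for a separating hypersurface
$\widetilde\Sigma$, so that $\widetilde\Sigma=\{\sigma=0\}$ and $\ext\sigma\neq0$
there. Fix a real number $k\geq1$. The \emph{singular measure}
$\mu^o=\mu/\sigma^k$ on $\{\sigma>0\}$ depends only on the \emph{defining density}
$$
\bm\sigma=[\mu\,;\sigma]=[\Omega^k\mu\,;\Omega\sigma]\,,\qquad \Omega>0\,.
$$
A \emph{true scale} $\bm\tau=[\mu\,;1]$ singles out one representative
$(\mu,\sigma)$ of $\bm\sigma$. The scale $e^\omega\bm\tau$ then singles out the
representative with defining function $e^{-\omega}\sigma$.

Let $D\subset M$ be the closure of a region, compact and with smooth boundary,
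such that $\Sigma:=D\cap\widetilde\Sigma\neq\emptyset$. As in~\cite{GW2}, we assume
that near $\Sigma$ the region is a \emph{solid cylinder} on which $\sigma$ serves
as a coordinate: for some $b>0$,
\begin{equation}\label{cyl}
D\cap\{|\sigma|\leq b\}\;\cong\;[-b,b]\times\Sigma\,,\qquad \sigma(t,x)=t\,.
\end{equation}
This amounts to transversality of $\partial D$ and $\widetilde\Sigma$, since one
can then flow along a vector field $\xi$ tangent to $\partial D$ with
$\xi\sigma=1$. We fix the identification~\eqref{cyl} and call the curves
$x=\mathrm{const}$ its \emph{fibres}. The \emph{regulated volume} with
\emph{regulator} $\bm\tau$ is
$$
\Vol_\eps:=\int_{D\cap\{\sigma>\eps\}}\mu^o\,.
$$

\subsection*{The volume expansion}

Choose a positive measure $\ext x$ on $\Sigma$ and write
$\mu=m(t,x)\,\ext t\,\ext x$ on the cylinder. For any function $f$ there, put
$f_j:=\frac1{j!}\partial_t^jf|_{t=0}$. The delta functions in the statements
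of~\cite{GW2} have their usual meaning,
\begin{equation}\label{delta}
\int_D f\mu\,\delta^{(j)}(\sigma)=(-1)^j\,j!\int_\Sigma (fm)_j\,\ext x\,,
\end{equation}
and for us they are only a notation for the right hand side.

\begin{theorem}[{\cite[Theorem 2.2]{GW2}}]\label{expansion}
If $k$ is an integer, then for $0<\eps\leq b$
$$
\Vol_\eps=\sum_{\ell\in\{k-1,\dots,1\}}
\frac{(-1)^{k-\ell-1}\,V_\ell}{(k-\ell-1)!\,\ell}\,\frac1{\eps^\ell}
+\cA\log\eps+\Vol_{\rm ren}+\,\eps\,\mathcal R(\eps)\,,
$$
where $\Vol_{\rm ren}$ is a constant, $\mathcal R$ is smooth on $[0,b]$, and
$$
V_\ell=\int_D\mu\,\delta^{(k-\ell-1)}(\sigma)=\int_\Sigma v_\ell\,,\qquad
\cA=\frac{(-1)^k}{(k-1)!}\int_D\mu\,\delta^{(k-1)}(\sigma)=\int_\Sigma a\,.
$$
The measures $v_\ell$ and $a$ on $\Sigma$ are determined by finitely many jets of
$(\mu,\sigma)$ along the fibres. The measure $a$, and hence $\cA$, is the same for
all representatives of~$\bm\sigma$.

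If $k$ is not an integer, there is no logarithm, the sum runs over
$\ell\in\{k-1,\dots,k-\lfloor k\rfloor\}$, and the remainder is
$\eps^{\lfloor k\rfloor+1-k}\,\mathcal R(\eps)$.
\end{theorem}

\subsection*{Renormalized volume}

The constant term depends on the regulator as follows.

\begin{theorem}[{\cite[Theorem 2.3]{GW2}}]\label{transform}
Let $k$ be an integer. For every smooth function $\omega$,
$$
\Vol_{\rm ren}(e^\omega\bm\tau)-\Vol_{\rm ren}(\bm\tau)
=\frac{(-1)^k}{(k-1)!}\int_D\omega\,\mu\,\delta^{(k-1)}(\sigma)
=\int_\Sigma a(\omega)\,,
$$
where the local measure $a(\omega)=-(\omega m)_{k-1}\,\ext x$ is the same for all
representatives of~$\bm\sigma$.
\end{theorem}

\noindent
Both theorems are proved in Section~\ref{volexps}.

\subsection*{The conformal setting}

Now let $M$ carry a conformal class of metrics, let $k=d\geq2$, and let $\mu$ range
over the Riemannian measures of the class. Then $\mu^o$ is the volume form of
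$g/\sigma^2$. A true scale $\bm\tau=[g\,;1]$ is the same thing as a metric $g$ in
the class. We represent all conformal densities by functions in this metric, and
integrate over submanifolds with the measures that it induces. With
$\Delta=\divergence\nabla$ and $\mathit{Sc}$ the scalar curvature of $g$, set
$$
n=\nabla\sigma\,,\qquad J=\frac{\mathit{Sc}}{2(d-1)}\,,\qquad
\rho=-\frac{\Delta\sigma+J\sigma}{d}\,,\qquad \cS=|n|^2+2\rho\sigma\,.
$$
Since $\cS=|n|^2>0$ along $\Sigma$, we may shrink $b$ so that $\cS>0$ on the
cylinder.

The \emph{Laplace--Robin operator}~\cite{GW0,GW1} takes a density $h$ of weight
$w$ to the density
\begin{equation}\label{LR}
\LR h=(d+2w-2)(\nabla_n+w\rho)h-\sigma(\Delta+wJ)h
\end{equation}
of weight $w-1$. On a log density $\lambda$ of weight one, the operators used
in~\cite{GW1,GW2} are
\begin{align*}
\LR\lambda&=(d-2)(\nabla_n\lambda+\rho)-\sigma(\Delta\lambda+J)\,,\\
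\cL\lambda&=\cS^{-1}\LR\lambda-(\nabla\cS^{-1})\cdot(\sigma\nabla\lambda-\nabla\sigma)\,.
\end{align*}
In the metric $g$, the log density $\log\bm\tau$ is represented by $\lambda=0$. So
the densities $q_j:=(-\LR\circ\cS^{-1})^{j-1}(-\cL)\log\bm\tau$, of weight $-j$,
are given by
\begin{equation}\label{q}
q_1=-\frac{(d-2)\rho-\sigma J}{\cS}-\nabla_n\cS^{-1}\,,\qquad
q_{j+1}=-\LR\Big(\frac{q_j}{\cS}\Big)\,.
\end{equation}

\subsection*{The anomaly}

Put $c_1=d-1$ and $c_{j+1}=j(d-1-j)\,c_j$, so that $c_{d-1}=(d-1)!\,(d-2)!$. Define
a smooth vector field on the cylinder by
\begin{equation}\label{Y}
Y:=-\frac{n}{c_1\,\cS}
+\sigma\,\nabla\Big(\frac1\cS\sum_{j=1}^{d-2}\frac{\sigma^jq_j}{c_{j+1}}\Big)\,.
\end{equation}
Let $\nu$ be the outward unit normal of $\partial D$, and let $\bar n$ be the
gradient of $\sigma|_{\partial D}$. By~\eqref{cyl}, $\bar n\neq0$ on the side of
the cylinder. For functions $f$ on that side, set
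$$
\cN f:=\divergence_{\partial D}\Big(\frac{f\,\bar n}{|\bar n|^2}\Big)\,.
$$
The main result is~\cite[Theorem 2.4]{GW2}. There $T$ is only asserted to have a
local formula; here the formula is part of the statement.

\begin{theorem}\label{main}
For every true scale $\bm\tau$, the anomaly is
$$
\cA=\frac1{(d-1)!\,(d-2)!}\Big[\int_\Sigma Q+\int_{\partial\Sigma}T\Big]\,,
$$
where
$$
Q=\frac1{\sqrt\cS}\,(-\LR\circ\cS^{-1})^{d-2}(-\cL)\log\bm\tau\,\Big|_\Sigma\,,
\qquad
T=-\frac{(d-1)!}{|\bar n|}\;\cN^{\,d-2}(\nu\cdot Y)\,\Big|_{\partial\Sigma}\,.
$$
\end{theorem}

\noindent
The proof occupies Section~\ref{QTsect}.

\begin{remark}
We refer throughout to the arXiv version of~\cite{GW2}, and three details differ
from what is printed there. First, our sign for $\cA$ is that of its
Equation~(2.2) and of its examples; the opposite sign in its Theorem~2.2 is a
misprint. Second, its Equation~(2.4) has a stray factor $1/d$ in the last term of
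$\LR$, and~\eqref{LR} is the definition from~\cite{GW1}. Third, we have spelled
out the remainder for non-integer~$k$, which in general is not $O(\eps)$.
\end{remark}

\subsection*{Surfaces}

For $d=3$, let $\cS_{\partial D}=|\bar n|^2-\sigma(\Delta_{\partial D}\sigma
+J_{\partial D}\,\sigma)$ be the analog of $\cS$ on the surface $\partial D$. Along
$\partial\Sigma$ put $\cos\theta=\nu\cdot n/|n|$. In Section~\ref{surfaces} we check
that our $T$ agrees pointwise with the one found in~\cite[Theorem 2.8]{GW2}.

\begin{corollary}\label{three}
When $d=3$,
$$
T=\frac{\cos\theta}{\sqrt{\cS\,\cS_{\partial D}}}\;\cL\log\bm\tau
+\nabla_{\bar n/|\bar n|}\Big(\frac{\nu\cdot n}{\cS\,\cS_{\partial D}}\Big)\,.
$$
\end{corollary}

\section{Volume expansions}\label{volexps}

We need one fact from calculus. Let $f$ be smooth on $[0,b]$ and let
$K=\lfloor k\rfloor$. Write $f=\sum_{j<K}f_jt^j+t^Kr(t)$ with $r$ smooth.
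Integrating term by term gives
\begin{multline}\label{taylor}
\int_\eps^b\frac{f\,\ext t}{t^k}
=\sum_{0\leq j<k-1}\frac{f_j}{k-1-j}\,\frac1{\eps^{k-1-j}}
-f_{k-1}\log\eps+\mathrm{const}\\
-\eps^{K+1-k}\int_0^1s^{K-k}\,r(\eps s)\,\ext s\,,
\end{multline}
where the logarithm is omitted if $k$ is not an integer. The last integral is
smooth in $\eps\in[0,b]$ because $K-k>-1$. If $f$ depends smoothly on a parameter,
then so does every term.

Call a function of $t>0$ \emph{Laurent} if its product with some integer power of
$t$ extends smoothly to $t=0$. For Laurent $G$, let $\res(G\,\ext t)$ be the
coefficient of $t^{-1}$ in $G$. Then $\res(\ext G)=0$, and the constant term of $G$
is $\res(G\,\ext t/t)$. Since $\log t$ is not Laurent, the coefficient of the
logarithm in an expression $G+c\log t$ is well defined.

\begin{proof}[Proof of Theorem~\ref{expansion}]
The part of $D$ where $\sigma>b$ contributes a finite constant, so
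$$
\Vol_\eps=\mathrm{const}+\int_\Sigma\Big(\int_\eps^b\phi\Big)\,\ext x\,,\qquad
\phi:=\frac{m\,\ext t}{t^k}\,.
$$
Apply~\eqref{taylor} with $f=m$, and put $\ell=k-1-j$. In view of~\eqref{delta},
this is the stated expansion, with $v_\ell=(-1)^jj!\,m_j\,\ext x$ and
$a=-m_{k-1}\,\ext x=-(\res\phi)\,\ext x$.

It remains to change the representative when $k$ is an integer. This leaves
$\mu^o$, and hence the one-form $\phi$ on each fibre, unchanged. It replaces the
fibre coordinate $t$ by $u=e^{-\omega}t$ for some smooth $\omega$ (shrink $b$ if
necessary). The two coordinates have the same Laurent functions.
By~\eqref{taylor}, on each fibre $\phi=\ext F+c\,\ext t/t$ with $F$ Laurent and
$c=\res\phi$. Therefore
\begin{equation}\label{change}
\phi=\ext\,(F+c\log t)=\ext\,(F+c\,\omega+c\log u)\,,
\end{equation}
and the residue of $\phi$ in the coordinate $u$ is also $c$.
\end{proof}

The last argument applies to any Laurent one-form, so $\res$ does not depend on
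the coordinate.

\begin{proof}[Proof of Theorem~\ref{transform}]
The two primitives in~\eqref{change} are the same function. The two regulated
volumes are obtained by evaluating it at $t=\eps$ and at $u=\eps$, integrating
over $\Sigma$, and subtracting the result from one and the same constant. Hence
$\Vol_{\rm ren}(e^\omega\bm\tau)-\Vol_{\rm ren}(\bm\tau)$ is the integral over
$\Sigma$ of the difference of constant terms
$$
\res\Big(F\,\frac{\ext t}t-(F+c\,\omega)\frac{\ext u}u\Big)
=\res\Big(F\,\ext\omega-c\,\omega\,\frac{\ext t}t\Big)=-\res(\omega\phi)\,.
$$
Here we used $\ext u/u=\ext t/t-\ext\omega$ and discarded the exact forms
$c\,\omega\,\ext\omega$ and $\ext(F\omega)$. Finally,
$\res(\omega\phi)=(\omega m)_{k-1}$ is independent of the representative.
\end{proof}

\subsection{Example}\label{cone}

Take $M=\mathbb R^{d-1}\times\mathbb R\ni(z,y)$ with its Euclidean metric,
$\sigma=y$ and $k=d$. Suppose that near $y=0$ the region $D$ is the cone
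$|z|\leq R+\kappa y$. In the cylinder coordinates $z=(1+\kappa t/R)\,x$, $y=t$, we
have $m=(1+\kappa t/R)^{d-1}$. Thus
$$
\cA=-\kappa^{d-1}\,|B|\,,
$$
where $|B|$ is the volume of the unit ball of $\mathbb R^{d-1}$. The anomaly
depends on the slope of $\partial D$, although $\bm\sigma$ and $\Sigma$ do not. So
the locality in Theorem~\ref{expansion} has to be understood relative to the
fibres of the cylinder. Theorem~\ref{main} removes that choice by separating off a
boundary term.

\section{\texorpdfstring{$Q$ and $T$}{Q and T} curvatures}\label{QTsect}

We first prove the identity~\eqref{key}.

\begin{lemma}\label{identity}
On the part of the cylinder where $\sigma>0$,
$$
\divergence\big(\sigma^{1-d}\,Y\big)=\frac1{\sigma^d}+\frac{q_{d-1}}{c_{d-1}\,\sigma}\,.
$$
\end{lemma}

\begin{proof}
We use the product rule and the definitions of $\cS$ and $\rho$, in the form
$$
|n|^2=\cS-2\rho\sigma\,,\qquad \Delta\sigma=-d\rho-\sigma J\,.
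$$
For the first term of~\eqref{Y}, the formula for $q_1$ in~\eqref{q} gives
\begin{equation}\label{first}
\begin{split}
\divergence\Big(\frac{\sigma^{1-d}\,n}{\cS}\Big)
&=-(d-1)\,\sigma^{-d}\,\frac{|n|^2}{\cS}
+\sigma^{1-d}\Big(\frac{\Delta\sigma}{\cS}+\nabla_n\cS^{-1}\Big)\\
&=-c_1\,\sigma^{-d}-\sigma^{1-d}\,q_1\,.
\end{split}
\end{equation}
For the others, let $1\leq j\leq d-2$, let $h$ have weight $-j$, and put
$p=d-1-j$. Then
$\sigma^{2-d}\nabla(\sigma^jh)=j\sigma^{-p}h\,n+\sigma^{1-p}\nabla h$, and the
divergence of this vector field is
\begin{align*}
&-jp\,\sigma^{-p-1}|n|^2h
+\sigma^{-p}\big[(j+1-p)\nabla_nh+jh\,\Delta\sigma+\sigma\Delta h\big]\\
&\qquad=-jp\,\sigma^{-p-1}\cS h
-\sigma^{-p}\big[(d-2j-2)(\nabla_n-j\rho)h-\sigma(\Delta-jJ)h\big]\,,
\end{align*}
because $p-j-1=2p-d=d-2j-2$. The last bracket is $\LR h$. Taking $h=q_j/\cS$ and
dividing by $c_{j+1}=jp\,c_j$, we obtain
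\begin{equation}\label{step}
\divergence\Big(\sigma^{2-d}\,\nabla\frac{\sigma^jq_j}{c_{j+1}\,\cS}\Big)
=\frac{\sigma^{j+1-d}\,q_{j+1}}{c_{j+1}}-\frac{\sigma^{j-d}\,q_j}{c_j}\,.
\end{equation}
Divide~\eqref{first} by $-c_1$ and add~\eqref{step} for $j=1,\dots,d-2$. The sum
telescopes to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{expansion} we may use $\bm\tau$ as the regulator. Integrate
Lemma~\ref{identity} over $C_\eps=D\cap\{\eps\leq\sigma\leq b\}$. The divergence
theorem gives
\begin{multline*}
\Vol_\eps=\mathrm{const}-\frac1{\eps^{d-1}}\int_{D\cap\{\sigma=\eps\}}\frac{n\cdot Y}{|n|}\\
-\frac1{c_{d-1}}\int_{C_\eps}\frac{q_{d-1}}{\sigma}
+\int_{\partial D\cap\{\eps\leq\sigma\leq b\}}\frac{\nu\cdot Y}{\sigma^{d-1}}\,.
\end{multline*}
We compare coefficients of $\log\eps$. The first integral is smooth in
$\eps\in[0,b]$, so the first line is Laurent and contributes nothing.

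At $t=0$, the measure $m\,\ext x$ is the induced measure of $\Sigma$ divided by
$|n|=\sqrt\cS$. So by~\eqref{taylor} with $k=1$, the term containing $q_{d-1}$
contributes
$$
\frac1{c_{d-1}}\int_\Sigma\frac{q_{d-1}}{\sqrt\cS}=\frac1{c_{d-1}}\int_\Sigma Q\,.
$$

For the last term, use the flow of $\bar n/|\bar n|^2$ to identify
$\partial D\cap\{0\leq\sigma\leq b\}$ with $[0,b]\times\partial\Sigma$. Then
$\sigma=t$ and $\partial_t=\bar n/|\bar n|^2$. The induced measure of $\partial D$
is $W\,\ext t$ times that of $\partial\Sigma$, for a positive function $W$ with
$W|_{t=0}=1/|\bar n|$. The coordinate formula for the divergence reads
$\partial_t(Wf)=W\cN f$. So by~\eqref{taylor} with $k=d-1$, this term contributes
\[
-\frac1{(d-2)!}\int_{\partial\Sigma}\partial_t^{\,d-2}\big(W\,\nu\cdot Y\big)
=-\frac1{(d-2)!}\int_{\partial\Sigma}\frac{\cN^{\,d-2}(\nu\cdot Y)}{|\bar n|}
=\frac1{c_{d-1}}\int_{\partial\Sigma}T\,.\qedhere
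\]
\end{proof}

\begin{remark}
If $\cS=1$, then $\sigma^{1-d}Y=\sigma^{2-d}\nabla U$ with
$$
U=-\frac{\log\sigma}{d-1}+\sum_{j=1}^{d-2}\frac{\sigma^jq_j}{c_{j+1}}\,,
$$
and Lemma~\ref{identity} says that the Laplacian of $U$ in the metric $g/\sigma^2$
is $1+\sigma^{d-1}q_{d-1}/c_{d-1}$. Up to normalization, this is the potential
of~\cite[Theorem 3.1]{FG}, truncated before its term $\sigma^{d-1}\log\sigma$. The
divergence theorem does not need the vector field to be a gradient, and this
freedom accommodates a general $\cS$.
\end{remark}

\subsection{Example}

For the cone of Section~\ref{cone} we have $\cS=1$ and $\rho=J=0$. Hence all the
$q_j$ vanish, $Q=0$ and $Y=-n/(d-1)$. On the side of the cone,
$$
\nu\cdot Y=\frac{\kappa}{(d-1)\sqrt{1+\kappa^2}}\,,\qquad
W=\sqrt{1+\kappa^2}\,\Big(1+\frac{\kappa t}R\Big)^{d-2},
$$
so $T=-\big((d-2)!\big)^2\kappa^{d-1}R^{2-d}$. The sphere $\partial\Sigma$ has volume
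$(d-1)|B|R^{d-2}$. Theorem~\ref{main} therefore gives $\cA=-\kappa^{d-1}|B|$, as
found directly above.

\section{Surface anomaly}\label{surfaces}

\begin{proof}[Proof of Corollary~\ref{three}]
For $d=3$ we have $c_1=c_2=2$. With $f=\nu\cdot n/\cS$, Equation~\eqref{Y} gives
$-2\,\nu\cdot Y=f-\sigma q_1f+O(\sigma^2)$. Since $\cN(\sigma h)=h+\sigma\cN h$ for
every $h$,
$$
T=\frac{\cN f-q_1f}{|\bar n|}\,\Big|_{\partial\Sigma}\,.
$$
Along $\partial\Sigma$ we have $|\bar n|=\sqrt{\cS_{\partial D}}$ and
$f=\cos\theta/\sqrt\cS$, while $-q_1=\cL\log\bm\tau$. This accounts for the first
term in the corollary. For the second, note that
$\cS_{\partial D}^{-1}=|\bar n|^{-2}+\sigma|\bar n|^{-4}\Delta_{\partial D}\sigma
+O(\sigma^2)$. Hence, along $\partial\Sigma$,
\[
\cN f=\nabla_{\bar n}\Big(\frac f{|\bar n|^2}\Big)
+\frac{f\,\Delta_{\partial D}\sigma}{|\bar n|^2}
=\nabla_{\bar n}\Big(\frac f{\cS_{\partial D}}\Big)\,.\qedhere
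\]
\end{proof}

\begin{thebibliography}{GW19}

\bibitem[AGW]{AGW}
C.~Arias, A.~R.~Gover and A.~Waldron,
\emph{Conformal geometry of embedded manifolds with boundary from universal
holographic formul\ae}, arXiv:1906.01731.

\bibitem[CMY]{CMY}
S.-Y.~A.~Chang, S.~E.~McKeown and P.~Yang,
\emph{Scattering on singular Yamabe spaces}, arXiv:2109.02014.

\bibitem[FG]{FG}
C.~Fefferman and C.~R.~Graham,
\emph{$Q$-curvature and Poincar\'e metrics},
Math. Res. Lett. \textbf{9} (2002), 139--151, arXiv:math/0110271.

\bibitem[FK]{FK}
G.~Felder and D.~Kazhdan,
\emph{Regularization of divergent integrals}, arXiv:1611.05057.

\bibitem[GW14]{GW0}
A.~R.~Gover and A.~Waldron,
\emph{Boundary calculus for conformally compact manifolds},
Indiana Univ. Math. J. \textbf{63} (2014), 119--163.

\bibitem[GW17]{GW1}
A.~R.~Gover and A.~Waldron,
\emph{Renormalized volume},
Comm. Math. Phys. \textbf{354} (2017), 1205--1244, arXiv:1603.07367.

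\bibitem[GW19]{GW2}
A.~R.~Gover and A.~Waldron,
\emph{Renormalized volumes with boundary},
Commun. Contemp. Math. \textbf{21} (2019), arXiv:1611.08345.

\bibitem[G00]{G00}
C.~R.~Graham,
\emph{Volume and area renormalizations for conformally compact Einstein metrics},
Rend. Circ. Mat. Palermo (2) Suppl. \textbf{63} (2000), 31--42.

\bibitem[G17]{G17}
C.~R.~Graham,
\emph{Volume renormalization for singular Yamabe metrics},
Proc. Amer. Math. Soc. \textbf{145} (2017), 1781--1792, arXiv:1606.00069.

\bibitem[GZ]{GZ}
C.~R.~Graham and M.~Zworski,
\emph{Scattering matrix in conformal geometry},
Invent. Math. \textbf{152} (2003), 89--118.

\bibitem[HS]{HS}
M.~Henningson and K.~Skenderis,
\emph{The holographic Weyl anomaly},
J. High Energy Phys. \textbf{07} (1998), 023.

\bibitem[J\O]{JO}
A.~Juhl and B.~{\O}rsted,
\emph{Residue families, singular Yamabe problems and extrinsic conformal
Laplacians}, arXiv:2101.09027.

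\bibitem[L]{Leray}
J.~Leray,
\emph{Le calcul diff\'erentiel et int\'egral sur une vari\'et\'e analytique
complexe (Probl\`eme de Cauchy, III)},
Bull. Soc. Math. France \textbf{87} (1959), 81--180.

\end{thebibliography}

\end{document}
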